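# A short proof of the strong law of large numbers for the stochastic six vertex model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drillick and Lin proved that the stochastic six vertex model with periodic weights and step initial data has an almost sure limit shape. We give an elementary proof of the full theorem. Counting edges in one rectangle shows that the height function is subadditive, and a telescoping sum of variances gives almost sure convergence. The proof uses no colored model and no ergodic theorem. It also shows that the limit shape is convex.

## 1. Introduction

### The model and the theorem

The stochastic six vertex model [GS] has vertex set $\mathbb Z_{\ge1}^2$. Each vertex has two incoming edges (west and south) and two outgoing edges (east and north). An edge is either empty or occupied by a line. Under *step initial data*, a line enters every row of the quadrant from the west, and no line enters the quadrant from the south.

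Fix weights $b_1,b_2:\mathbb Z_{\ge1}^2\to[0,1]$. The vertices $w=(i,j)$ are updated in order of increasing $i+j$, with independent choices, by the following rules.

- If zero or two lines enter $w$, the same number leave.
- A lone line from the south continues north with probability $b_1(w)$, and otherwise turns east.
- A lone line from the west continues east with probability $b_2(w)$, and otherwise turns north.

Let $e(x,j)$ be the edge from $(x,j)$ to $(x+1,j)$. The height function, as in [DL, Figure 2], is
$$
h(x,y)=\#\{1\le j\le y:\ e(x,j)\text{ is occupied}\},\qquad (x,y)\in\mathbb Z_{\ge0}^2 .
$$
We use the norm $|(x,y)|=|x|+|y|$.

**Theorem 1.** *Suppose that $b_1$ and $b_2$ are invariant under translation by $(I,0)$ and by $(0,J)$, for some integers $I,J\ge1$. Then there is a deterministic, $1$-Lipschitz, positively homogeneous, convex function $g:\mathbb R_{\ge0}^2\to\mathbb R$ such that, almost surely,*
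$$
h(z)=g(z)+o(|z|)\qquad\text{as } |z|\to\infty,\ z\in\mathbb Z_{\ge0}^2. \tag{1}
$$
*In particular, almost surely,*
$$
\lim_{n\to\infty}\frac{h(\lfloor nx\rfloor,\lfloor ny\rfloor)}{n}=g(x,y)\qquad\text{for all }x,y\in\mathbb R_{\ge0}. \tag{2}
$$

Statement (2), with $g$ Lipschitz, is the main theorem of Drillick and Lin [DL]. As there, the weights may equal $0$ or $1$, and no order between $b_1$ and $b_2$ is assumed.

### Previous results

For constant weights, convergence in probability to an explicit shape was proved by Borodin, Corwin and Gorin [BCG] and by Aggarwal [A]. Tail bounds for constant $0<b_1<b_2<1$ appear in [DH1]. These results rely on exact formulas or explicit stationary measures.

For general periodic weights, the only proof I know is that of [DL]. It has four stages:

1. Complement the horizontal edges to obtain a deformed Hammersley process.
2. Define $n$-color vertex weights through a Boolean-type product. Prove stochasticity, color ignorance, mod 2 erasure and a monotonicity property, the last by inspecting 32 two-color configurations.
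3. Color the quadrant separately for each rational direction, and extract a superadditive array.
4. Apply Liggett's superadditive ergodic theorem.

Drillick and Lin also suggest a second route, which they leave to future work [DL, §1.5.2]. It is to find a coupling like those for exclusion processes, and then apply the ergodic theorem as in [BF, AFS].

### What is new

The contribution is the proof. Stages 1–3 are replaced by one deterministic inequality for the original model (Lemma 2), which holds for arbitrary weights. Stage 4, which the suggested second route would also need, is replaced by a few lines on second moments. Beyond elementary probability, the proof quotes only Fekete's lemma on subadditive sequences of numbers.

There are two by-products not stated in [DL]: the convexity of $g$, and an extension to stationary ergodic weights (Section 3).

The tools are classical. Running several configurations with the same randomness is the *basic coupling*, and it is a standard principle that this coupling creates no discrepancies. For the six vertex model, see [A] for attractivity and [ACH2, §2.2.3] for the coupling. Subadditivity for particle systems with step data goes back to Rost [R]. The variance argument is due to Kesten and Hammersley [Ke, H]. We prove everything we use from these sources.

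## 2. Proof of Theorem 1

Attach independent uniform variables $U_w\in(0,1)$ to the vertices. Let a lone line from the south go straight at $w$ exactly when $U_w<b_1(w)$. Let a lone line from the west go straight exactly when $U_w<b_2(w)$. This realizes the model.

By definition, $h(x,y)-h(x,y-1)\in\{0,1\}$. Since lines are conserved in column $x$, the difference $h(x-1,y)-h(x,y)$ is the number of lines leaving $(x,y)$ northward, which is also $0$ or $1$. Hence
$$
|h(z)-h(z')|\le|z-z'|,\qquad 0\le h(z)\le |z|. \tag{3}
$$

### Step 1. Subadditivity

For $u=(p,q)\in\mathbb Z_{\ge0}^2$, define the configuration *restarted at $u$* on the columns $i>p$. It uses the same variables $U_w$. Lines enter it from the west in exactly the rows $j>q$, and none enter from the south. Put
$$
h_u(x,y)=\#\{1\le j\le q+y:\ e(p+x,j)\text{ is occupied in the restarted configuration}\}.
$$
The rows $j\le q$ stay empty. So $h_u$ is the height function of the model with step data in the quadrant $u+\mathbb Z_{\ge1}^2$.

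**Lemma 2.** *For any weights, any values of the $U_w$, and all $u,v\in\mathbb Z_{\ge0}^2$,*
$$
h(u+v)\le h(u)+h_u(v).
$$

*Proof.* Write $u=(p,q)$ and $v=(x,y)$. If $x=0$, then $h_u(v)=y$ and (3) gives the result. So assume $x\ge1$.

Call an edge *extra* if it is occupied in the original configuration and empty in the restarted one. We claim that at each vertex in the columns $i>p$, no more extra edges leave than enter.

Let $A,B$ be the sets of occupied incoming edges in the original and restarted configurations. Let $A',B'$ be the corresponding outgoing sets, so that $|A'|=|A|$ and $|B'|=|B|$. The claim is that $|A'\setminus B'|\le|A\setminus B|$.

- If $A$ or $B$ has size $0$ or $2$, both sides equal $\max(|A|-|B|,0)$.
- Otherwise all four sets are singletons. If $A=B$, then $A'=B'$ and both sides are $0$. If $A\ne B$, the right side is $1$ and the left side is at most $1$.

Now sum the claim over the vertices of the rectangle $\{p<i\le p+x,\ 1\le j\le q+y\}$. Interior edges cancel, so no more extra edges leave the rectangle than enter it.

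Exactly $h(u)$ extra edges enter. Indeed, the south side is empty, and on the west side the restarted configuration is empty in rows $j\le q$ and full in rows $j>q$.

At least $h(u+v)-h_u(v)$ extra edges leave, because the two configurations occupy $h(u+v)$ and $h_u(v)$ edges of the east side. Thus $h(u+v)-h_u(v)\le h(u)$. ∎

Let $\Lambda=I\mathbb Z_{\ge0}\times J\mathbb Z_{\ge0}$. The variable $h(u)$ depends only on the $U_w$ with $w\in[1,p]\times[1,q]$, while $h_u$ depends only on those with $w\in u+\mathbb Z_{\ge1}^2$. Together with periodicity, this gives:
$$
\text{for }u\in\Lambda,\quad h_u(v)\text{ is independent of }h(u)\text{ and has the law of }h(v). \tag{4}
$$

### Step 2. The function $g$

Let $v\in\Lambda$. By Lemma 2 and (4), the nonnegative numbers $a_n=\mathbb E\,h(nv)$ satisfy $a_{m+n}\le a_m+a_n$. Fekete's lemma says that $a_n/n$ then converges, so we may define
$$
g(v)=\lim_{n\to\infty}\frac{\mathbb E\,h(nv)}{n}.
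$$
For $u,v\in\Lambda$ and integers $m\ge1$,
$$
g(mv)=m\,g(v),\qquad |g(u)-g(v)|\le|u-v|,\qquad g(u+v)\le g(u)+g(v).
$$
The first relation follows from the definition, the second from (3), and the third from Lemma 2 and (4).

Extend $g$ to $\mathbb Q_{\ge0}^2$ by $g(v/m)=g(v)/m$, which is well defined by the first relation. All three relations persist, by taking common denominators. Then extend $g$ to $\mathbb R_{\ge0}^2$ by continuity. The result is $1$-Lipschitz, positively homogeneous and subadditive, hence convex.

### Step 3. Convergence along powers of two

Fix $v\in\Lambda$ and put $Z_k=2^{-k}h(2^kv)$. Apply Lemma 2 and (4) with both vectors equal to $2^kv$. This gives
$$
0\le Z_{k+1}\le\tfrac12(Z_k+Z_k'),
$$
where $Z_k'$ is an independent copy of $Z_k$. Squaring and taking expectations,
$$
\mathbb E[Z_{k+1}^2]\le\tfrac12\mathbb E[Z_k^2]+\tfrac12(\mathbb E Z_k)^2=\mathbb E[Z_k^2]-\tfrac12\operatorname{Var}Z_k .
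$$
Summing over $k$,
$$
\mathbb E\sum_{k\ge0}(Z_k-\mathbb EZ_k)^2=\sum_{k\ge0}\operatorname{Var}Z_k\le2\,\mathbb E[Z_0^2]<\infty .
$$
So $Z_k-\mathbb EZ_k\to0$ almost surely. Also $\mathbb EZ_k\to g(v)$ by Step 2. Since $\Lambda$ is countable, almost surely
$$
2^{-k}h(2^kv)\to g(v)\qquad\text{for every }v\in\Lambda. \tag{5}
$$

### Step 4. Interpolation

Fix an outcome for which (5) holds, and an integer $M\ge1$. Given $z\in\mathbb Z_{\ge0}^2$ with $|z|\ge M$, choose $k\ge0$ with $2^kM\le|z|<2^{k+1}M$. Round the coordinates of $2^{-k}z$ down to multiples of $I$ and $J$ respectively. This gives $v\in\Lambda$ with
$$
|v|<2M,\qquad |z-2^kv|\le2^k(I+J).
$$
Since $h$ and $g$ are $1$-Lipschitz and $g(2^kv)=2^kg(v)$,
$$
\frac{|h(z)-g(z)|}{|z|}\le\frac{|2^{-k}h(2^kv)-g(v)|+2(I+J)}{M}.
$$
As $|z|\to\infty$, we have $k\to\infty$ while $v$ stays in a finite set. By (5), the left side has limit superior at most $2(I+J)/M$. Since $M$ is arbitrary, (1) follows.

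For the same outcome and any real $x,y\ge0$, put $z_n=(\lfloor nx\rfloor,\lfloor ny\rfloor)$. Then $h(z_n)/n=g(z_n/n)+o(1)\to g(x,y)$. This is (2), and Theorem 1 is proved. ∎

**Remark.** For nearest-neighbor exclusion, the analogue of Lemma 2 follows because the basic coupling preserves the order of height functions. That property fails for the six vertex model; see [ACH1, Appendix D] and [DH2]. For example, at a vertex where both kinds of lone line go straight,
$$
h(i,j)=h(i-1,j)+h(i,j-1)-h(i-1,j-1),
$$
which is decreasing in $h(i-1,j-1)$. Lemma 2 shows that the comparison with restarted step data nevertheless holds with no error term.

## 3. Supplement: stationary ergodic weights

This section is not needed for Theorem 1. It uses Kingman's theorem [Ki] in the following form. *If $T$ preserves a probability measure, and $f_n\ge0$ are integrable functions with $f_{m+n}\le f_m+f_n\circ T^m$, then $f_n/n$ converges almost surely.*

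**Theorem 3.** *Let $(b_1(w),b_2(w))_{w\in\mathbb Z^2}$ be a $[0,1]^2$-valued random field that is stationary and ergodic under the translation action of $\mathbb Z^2$. Given the field, sample the model with step initial data. Then the conclusions of Theorem 1 hold, with $g$ deterministic.*

*Proof.* Take i.i.d. uniform variables $(U_w)_{w\in\mathbb Z^2}$ independent of the weights. The joint field is ergodic under the shifts $\theta_u$, since the product of an ergodic action and a mixing action is ergodic. We have $h_u=h\circ\theta_u$, so $h_u$ has the law of $h$. Step 2 did not use independence, so it defines $g$ as before, with $I=J=1$.

Fix $v\in\mathbb Z_{\ge0}^2$. By Lemma 2 and Kingman's theorem, $G=\lim_n h(nv)/n$ exists almost surely. For $u\in\{(1,0),(0,1)\}$, (3) and Lemma 2 give
$$
h(nv)-1\le h(u+nv)\le 1+h(nv)\circ\theta_u .
$$
Hence $G\le G\circ\theta_u$ almost surely. Both sides are bounded and have the same mean, so they are equal almost surely. By ergodicity $G$ is constant, and by bounded convergence it equals $g(v)$. Thus (5) holds, and Step 4 completes the proof. ∎
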